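\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\X}{\mathfrak{X}}

\begin{document}

\title[The topological rank of diffeomorphism groups]{Minimal size and genericity of topological generating sets for diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We prove that for every $1\leq k\leq\infty$, the generic triple in the group $\Diff_+^k(I)$ of orientation-preserving $C^k$-diffeomorphisms of the interval generates a dense subgroup. The topological rank of this group is therefore exactly three, which answers a question of Akhmedov and Cohen. We also determine the closure of the subgroup generated by a generic pair. If $M$ is any other compact connected smooth manifold, with or without boundary, we prove that $\Diff_0^k(M)$ is topologically generated by two smooth diffeomorphisms, which may be taken arbitrarily close to the identity.
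\end{abstract}

\maketitle

\section{Introduction}

A topological group $G$ is \textit{topologically $n$-generated} if some $n$ of its elements generate a dense subgroup. The least such $n$ is the \textit{topological rank} of $G$. The least $n$ for which such elements can be found in every neighborhood of the identity is the \textit{local rank} (the infinitesimal rank of \cite{GL}). A Polish group $G$ is \textit{generically topologically $n$-generated} if the $n$-tuples which generate a dense subgroup form a comeager subset of $G^n$. For connected locally compact groups these notions have a long history, from Schreier and Ulam \cite{SU} on compact groups and Kuranishi \cite{K} on semisimple Lie groups to the general results of Gelander and Le Ma\^itre \cite{GL}.

\medskip

For diffeomorphism groups the subject was taken up by Akhmedov and Cohen \cite{AC}. They proved that $\Diff_+^1(I)$, where $I=[0,1]$, is topologically $10$-generated. They also noted that $\Diff_+^k(I)$ needs at least three generators, because of the homomorphism
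$$\Delta:\Diff_+^k(I)\to\mathbb{R}^2,\qquad \Delta(f)=(\log f'(0),\log f'(1)),$$
and they asked for its topological rank for each $1\leq k\leq\infty$ \cite[Question 1.3]{AC}. Akhmedov \cite{A} extended their construction to higher regularity, with the upper bound $3k+7$ for finite $k$. Genericity has been established below the $C^1$ level: $\Homeo_+(I)$ is generically topologically $2$-generated \cite{AC}, and Ihli \cite{I} proved the same for the group of absolutely continuous homeomorphisms.

\medskip

Our first main result answers the question of Akhmedov and Cohen in every regularity, and shows that generating sets of the least possible size are typical.

\begin{thm}\label{thm:main} For every $1\leq k\leq\infty$, the group $\Diff_+^k(I)$ is generically topologically $3$-generated. Its topological rank and its local rank are both equal to $3$.
\end{thm}

We deduce this from a statement about pairs, which says that generically $\Delta$ is the only obstruction to density.

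\begin{thm}\label{thm:pairs} Let $1\leq k\leq\infty$. For a comeager set of pairs $(f,g)$ in $(\Diff_+^k(I))^2$, the closure of $\langle f,g\rangle$ contains $\ker\Delta$, and is equal to $\Delta^{-1}(\mathbb{Z}\Delta(f)+\mathbb{Z}\Delta(g))$.
\end{thm}

Two ideas in the proof come from \cite{AC}: a diffeomorphism can be stored in a small perturbation by means of a root of high order, and unwanted parts of a word can be erased by taking a commutator. To apply these ideas near an arbitrary pair, we need a word in the two generators which is the identity near an endpoint, so that there is room to store a root. The main new ingredient is the following lemma, which creates such a relation without changing a prescribed finite jet.

\begin{lem}\label{lem:relation} For all integers $r,m\geq2$ there is a non-trivial word $R$ in two letters with the following property. If $F$ and $v$ are germs of smooth diffeomorphisms of $[0,\infty)$ at $0$ with $F'(0)=m$ and $v'(0)=1$, then there is a $C^r$ germ $v_*$, with the same $r$-jet as $v$, such that $R(F,v_*)=\id$.
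\end{lem}

In the second part of the paper we turn to other manifolds. For a compact smooth manifold $M$, let $\Diff_0^k(M)$ be the identity component of its group of $C^k$-diffeomorphisms. We allow $M$ to have boundary, and we allow diffeomorphisms to move boundary points. For closed $M$, Akhmedov \cite{A} showed that this group has finite topological rank, and he suggested that the rank should be two \cite[Remark 2.2]{A}. Recently DeTurck \cite{D} found two flows which generate a dense subgroup when $M$ is a sphere of dimension at least two. Jiang and Chen \cite{JC} obtained two such flows on compact homogeneous spaces, and deduced that three diffeomorphisms suffice there. We prove that two diffeomorphisms suffice on every manifold but the interval.

\begin{thm}\label{thm:manifold} Let $M$ be a compact connected smooth manifold of positive dimension which is not a closed interval. Then every neighborhood of the identity in $\Diff_0^\infty(M)$ contains two elements which generate a dense subgroup of $\Diff_0^k(M)$ for all $1\leq k\leq\infty$. The topological rank and the local rank of $\Diff_0^k(M)$ are both equal to $2$.
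\end{thm}

In particular, $\Diff_+^k(\mathbb{S}^1)$ has topological rank $2$. The convention on the boundary matters. If $\dim M\geq2$ and a non-empty boundary is fixed pointwise, then the rank is infinite (Proposition \ref{prop:boundary}); this corrects the corresponding case of \cite[Theorem 1.4]{A}.

\medskip

The generating pairs of Theorem \ref{thm:manifold} are not comeager, since ping-pong gives open sets of pairs which generate discrete subgroups \cite[Section 4]{AC}. We leave open the local version of genericity.

\begin{question} Let $M$ be closed and connected. Is there a neighborhood $\mathcal{U}$ of the identity in $\Diff_0^\infty(M)$ such that the generic pair in $\mathcal{U}^2$ generates a dense subgroup?
\end{question}

Throughout, $[a,b]=aba^{-1}b^{-1}$ for group elements $a,b$. We write $\X(M)$ for the space of smooth vector fields on $M$ tangent to $\partial M$, with the $C^\infty$ topology, and $\X_c(O)$ for the subspace of fields with compact support in an open set $O$. The time-one map of a field $X$ is denoted by $e^X$.

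\section{The Rank of $\Diff_+^k(I)$}

In this section we prove Theorems \ref{thm:main} and \ref{thm:pairs}, using Proposition \ref{prop:dense} and Lemma \ref{lem:flows} from the next section. We abbreviate $G^k=\Diff_+^k(I)$. If $\tau$ is a pair of diffeomorphisms and $w$ is a word in two letters, then $w(\tau)$ denotes the value of $w$ at $\tau$.

\begin{defn} Let $1\leq r<\infty$. A pair $\tau\in(G^r)^2$ is \textit{flexible at $0$} if there are a word $R$ and a number $\delta\in(0,1)$ with the following property. Whenever $\beta_n\to\id$ in $G^r$ and the $\beta_n$ are supported in a common compact subset of $(0,\delta)$, there are pairs $\tau_n\to\tau$ in $(G^r)^2$ such that $R(\tau_n)=\beta_n$ on $[0,\delta]$ for all large $n$. Flexibility at $1$ is defined symmetrically, and $\tau$ is \textit{flexible} if it is flexible at both endpoints.
\end{defn}

The property persists when $\delta$ is decreased. The words used at the two endpoints may be different.

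\begin{lem}\label{lem:commutator} Let $\tau\in(G^r)^2$ be a flexible pair with no common fixed point in $(0,1)$, and let $X,Y\in\X_c((0,1))$. Then there are pairs $\tau_n\to\tau$ and elements of $\langle\tau_n\rangle$ which converge to $[e^X,e^Y]$ in $G^r$.
\end{lem}

{\bf Proof.} Let $R_0,R_1$ be words witnessing flexibility at $0$ and at $1$, with a common $\delta<1/3$. We take $\delta$ so small that every terminal subword of $R_0$, evaluated at $\tau$, maps $[0,\delta]$ into $[0,1/3)$, and every terminal subword of $R_1$ maps $[1-\delta,1]$ into $(2/3,1]$.

\medskip

Choose $0<a<b<1$ so that $X$ and $Y$ are supported in $(a,b)$. The infimum and the supremum of an orbit of $\langle\tau\rangle$ are common fixed points. Hence there are words $w_0,w_1$ with $w_0(\tau)(b)<\delta$ and $w_1(\tau)(a)>1-\delta$. Put
$$\beta_n^0=w_0(\tau)e^{X/n}w_0(\tau)^{-1},\qquad \beta_n^1=w_1(\tau)e^{Y/n}w_1(\tau)^{-1}.$$
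Flexibility at $0$ and at $1$, applied to these two sequences, gives pairs $\tau_n^0\to\tau$ and $\tau_n^1\to\tau$. Let $\chi$ be a smooth function equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$, and set $\tau_n=\chi\tau_n^0+(1-\chi)\tau_n^1$. Then $\tau_n\to\tau$ in the $C^r$ norm. For large $n$ we therefore have $\tau_n\in(G^r)^2$ and, by the choice of $\delta$,
$$R_0(\tau_n)=\beta_n^0\ \text{ on }[0,\delta],\qquad R_1(\tau_n)=\beta_n^1\ \text{ on }[1-\delta,1].$$

Now consider the following two elements of $\langle\tau_n\rangle$:
$$A_n=w_0(\tau_n)^{-1}R_0(\tau_n)^nw_0(\tau_n),\qquad B_n=w_1(\tau_n)^{-1}R_1(\tau_n)^nw_1(\tau_n).$$
Let $\kappa_n=w_0(\tau_n)^{-1}w_0(\tau)$ and $\xi_n=\kappa_ne^X\kappa_n^{-1}$. Then $\kappa_n\to\id$ and $\xi_n\to e^X$. For large $n$ the map $\xi_n$ is supported in $(a,b)$, and $w_0(\tau_n)(b)<\delta$, so that $A_n=\xi_n$ on $[0,b]$. Thus $A_n=\xi_nA_n'$ with $A_n'$ supported in $[b,1]$. In the same way $B_n=\eta_nB_n'$, where $\eta_n\to e^Y$ is supported in $(a,b)$ and $B_n'$ is supported in $[0,a]$. The maps $A_n'$ and $B_n'$ commute with each other and with $\xi_n$ and $\eta_n$. Hence $[A_n,B_n]=[\xi_n,\eta_n]\to[e^X,e^Y]$. $\square$

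\bigskip

Next we treat the jets at the endpoints. Let $J_r$ be the connected Lie group of pairs consisting of an orientation-preserving $r$-jet fixing $0$ and an orientation-preserving $r$-jet fixing $1$. For finite $r\leq k$ the natural homomorphism $j^r:G^k\to J_r$ is continuous. It is also open, since a small change of the jets can be realized by adding a small polynomial. The map $\Delta$ is defined on $J_r$ as well, and we denote its kernel there by $N_r$.

\begin{lem}\label{lem:jets} For every pair $(a,b)$ in an open dense subset of $J_r^2$, the closure of $\langle a,b\rangle$ contains $N_r$.
\end{lem}

{\bf Proof.} Since $N_1$ is trivial, let $r\geq2$. The group $N_r$ is a simply connected nilpotent Lie group. Its Lie algebra $\mathfrak{n}$ has a basis consisting of the jets $x^{i+1}\partial_x$ at $0$ and $(x-1)^{i+1}\partial_x$ at $1$, for $1\leq i<r$. In this basis $\Ad(a)$ is triangular, with diagonal entries $a'(0)^{-i}$ and $a'(1)^{-i}$. Put $Z=\log[a,b]\in\mathfrak{n}$, and consider the following conditions:

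\medskip

(a-i) $\Delta(a)$ and $\Delta(b)$ are linearly independent;

\medskip

(a-ii) the vectors $\Ad(a)^iZ$, $0\leq i<2r-2$, span $\mathfrak{n}$.

\medskip

Each condition is the non-vanishing of a real-analytic function on the connected manifold $J_r^2$, and the first function is clearly not identically zero. For the second, choose $a$ so that the eigenvalues of $\Ad(a)$ on $\mathfrak{n}$ are distinct and different from $1$. Let $Y$ be the sum of a basis of eigenvectors, and let $b=\exp(\epsilon Y)$. Then $Z=\epsilon(\Ad(a)-1)Y+O(\epsilon^2)$, so (a-ii) holds for small $\epsilon\neq0$ by the Vandermonde determinant. Thus both conditions hold on an open dense set.

\medskip

Suppose that they hold, and let $\mathfrak{l}$ be the Lie algebra of the closed subgroup $\Lambda=N_r\cap\overline{\langle a,b\rangle}$. It is invariant under $\Ad\langle a,b\rangle$. By (a-i) there is $\gamma\in\langle a,b\rangle$ with $\gamma'(0)>1$ and $\gamma'(1)>1$. Then $\Ad(\gamma)^nZ\to0$, while $\exp(\Ad(\gamma)^nZ)=\gamma^n[a,b]\gamma^{-n}\in\Lambda$. By the closed subgroup theorem, $\Ad(\gamma)^nZ\in\mathfrak{l}$ for large $n$, and so $Z\in\mathfrak{l}$. Now (a-ii) gives $\mathfrak{l}=\mathfrak{n}$, that is, $\Lambda=N_r$. $\square$

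\bigskip

{\bf Proof of Theorem \ref{thm:pairs}.} Fix $X,Y\in\X_c((0,1))$, an integer $1\leq s\leq k$, and $\epsilon>0$. Let $U$ be the open set of all $\tau\in(G^s)^2$ such that some element of $\langle\tau\rangle$ is at $C^s$ distance less than $\epsilon$ from $[e^X,e^Y]$. We claim that $U\cap(G^k)^2$ is dense in $(G^k)^2$.

\medskip

Let $r\geq\max(s,2)$ be finite. The pairs $(f,g)\in(G^r)^2$ with $f'(0)\neq1$, $f'(1)\neq1$ and no common fixed point in $(0,1)$ form an open set. This set is dense: approximate $f$ by a polynomial other than the identity, and perturb $g$ at the finitely many interior fixed points of $f$. Flexible pairs are dense in $(G^r)^2$ by Proposition \ref{prop:dense}. So by Lemma \ref{lem:commutator}, the open set $U\cap(G^r)^2$ is dense in $(G^r)^2$. It follows that the smooth pairs in $U$ are $C^r$-dense among all smooth pairs. Since $r$ is arbitrarily large and $G^\infty$ is dense in $G^k$, the claim follows.

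\medskip

We now intersect these open dense sets, letting $X,Y$ run over a countable dense subset of $\X_c((0,1))$, $s$ over the positive integers $s\leq k$, and $\epsilon$ over the positive rationals. We also intersect with the preimages under $j^r$ of the open dense sets defined by (a-i) and (a-ii), for all finite $r\leq k$. The result is a comeager subset of $(G^k)^2$. Let $(f,g)$ belong to it, let $\Gamma=\langle f,g\rangle$, and let $H$ be the closure of $\Gamma$ in $G^k$.

\medskip

By continuity, $H$ contains $[e^X,e^Y]$ for all $X,Y\in\X_c((0,1))$. Every smooth diffeomorphism $h$ with support in $(0,1)$ is joined to the identity by the compactly supported isotopy $(1-t)\id+th$. So $H$ contains all such diffeomorphisms by Lemma \ref{lem:flows}.

\medskip

Now let $h\in\ker\Delta$ be arbitrary, and let $r\leq k$ be finite. By Lemma \ref{lem:jets} there are $\gamma_n\in\Gamma$ with $j^r\gamma_n\to j^rh$. Adding small polynomials to $h$, we find $h_n\to h$ in $G^k$ with $j^rh_n=j^r\gamma_n$ for large $n$. The map $\gamma_n^{-1}h_n$ has the $r$-jet of the identity at both endpoints, so it is a $C^r$ limit of smooth diffeomorphisms with support in $(0,1)$. Hence $h_n$, and therefore $h$, is a $C^r$ limit of elements of $\Gamma$. This holds for every finite $r\leq k$, so $h\in H$.

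\medskip

Thus $H\supseteq\ker\Delta$. By (a-i), $\Delta(\Gamma)$ is a lattice, and in particular it is closed. Therefore $H=\Delta^{-1}(\Delta(\Gamma))$. $\square$

\bigskip

{\bf Proof of Theorem \ref{thm:main}.} The homomorphism $\Delta:G^k\to\mathbb{R}^2$ is continuous, open and onto, and by Kronecker's theorem the generic triple of vectors generates a dense subgroup of $\mathbb{R}^2$. So for the generic triple $(f,g,h)$, the closure $H$ of $\langle f,g,h\rangle$ has dense image under $\Delta$, and it contains $\ker\Delta$ by Theorem \ref{thm:pairs}. Then $H=\Delta^{-1}(\Delta(H))$ is dense, so $H=G^k$. A comeager set of triples meets every neighborhood of $(\id,\id,\id)$, so the local rank is at most $3$. Finally, two vectors generate either a lattice or a subgroup of a line, so the topological rank is at least $3$. $\square$

\bigskip

We remark that the kernel of $\Delta$ in $\Diff_+^1(I)$, for which seven generators are given in \cite[Theorem 2.1]{AC}, is generically topologically $2$-generated. Indeed, in this kernel there is a dense set of pairs $(f,g)$ with no common fixed point in $(0,1)$ for which $g$ is the identity near $0$ and $1$. Such a pair is flexible, with $R(f,g)=g$ and $\tau_n=(f,g\beta_n)$, and the perturbations in Lemma \ref{lem:commutator} then stay in the kernel. As above, the closed subgroup generated by a generic pair contains all smooth diffeomorphisms with support in $(0,1)$, and these are $C^1$-dense in the kernel.

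\section{Relations between Germs of Diffeomorphisms}

Here we prove Lemma \ref{lem:relation} and deduce that flexible pairs are dense. Fix $r,m\geq2$, and define words in the letters $F$ and $v$ by
$$R_1=v,\qquad R_{j+1}=FR_j^{-m^j}F^{-1}R_j,\qquad R=R_r.$$
Write $v_s=F^svF^{-s}$. By induction, $R=T^{-1}v$, where $T$ is a product of factors $v_s^{\pm1}$ with $s\geq1$. Let $\ell$ be the number of these factors. The $v_s$, $s\geq0$, freely generate a free group, and $v_0=v$ occurs exactly once in $R$, so $R$ is non-trivial.

\medskip

When the map $F$ is fixed, we write $T(w)$ for the value of $T$ at $(F,w)$. The relation $R(F,w)=\id$ then becomes the fixed point equation $T(w)=w$. Suppose that $F'(0)=m$. Each occurrence of $w^{\pm1}$ in $T(w)$ is conjugated by some $F^s$ with $s\geq1$, and $m^{-s}\leq1/2$. Hence, for all sufficiently small $\eta>0$ and $\delta>0$, we have the following.

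\medskip

$(\ast)$ If $w(0)=0$, $|w'-1|<\eta$ on $[0,\delta]$, and $x\in[0,\delta]$, then the computation of $T(w)(x)$ uses only the restriction of $w$ to $[0,2x/3]$.

\medskip

We solve the fixed point equation first formally and then exactly, in the manner of Sternberg's proof of his linearization theorem \cite{S}.

\bigskip

{\bf Proof of Lemma \ref{lem:relation}.} Choose an integer $L\geq r+1$ with $\ell m^{1-L}<1/2$. We first find a polynomial $p$ of degree less than $L$, with the same $r$-jet as $v$, such that $R(F,p)(x)=x+O(x^L)$.

\medskip

Consider germs of the form $x+cx^{j+1}+O(x^{j+2})$, with $j\geq1$. Under composition the coefficients $c$ add, and conjugation by $F$ multiplies $c$ by $m^{-j}$. It follows by induction that $R_j(F,p)(x)=x+O(x^{j+1})$ for every smooth germ $p$ tangent to the identity. Start with the Taylor polynomial $p$ of $v$ of degree $r$, and suppose that
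$$R(F,p)(x)=x+cx^{i+1}+O(x^{i+2})$$
for some $i\geq r$. Modulo $O(x^{i+2})$, adding $\lambda x^{i+1}$ to $p$ is the same as composing $p$ with $x+\lambda x^{i+1}$, and this germ commutes, modulo $O(x^{i+2})$, with all germs tangent to the identity. So this change of $p$ replaces $c$ by
$$c+\lambda\prod_{j=1}^{r-1}(1-m^{j-i}).$$
The product is non-zero because $i\geq r$, so a suitable $\lambda$ makes the coefficient vanish. Doing this for $i=r,\dots,L-2$ gives the required $p$. Note that $T(p)$ and $p$ have the same $(L-1)$-jet at $0$.

\medskip

For $B,\delta>0$, let $\mathcal{C}$ be the set of all $w\in C^L[0,\delta]$ which have the same $(L-1)$-jet at $0$ as $p$ and satisfy $|w^{(L)}|\leq B$. This set is convex and contains $p$. If $B$ is fixed and $\delta\to0$, then for each $i<L$ we have $w^{(i)}(x)\to p^{(i)}(0)$, uniformly in $w\in\mathcal{C}$ and $x\in[0,\delta]$. So by $(\ast)$, for small $\delta$ and $w\in\mathcal{C}$, the function $T(w)\in C^L[0,\delta]$ is well defined. It has the same $(L-1)$-jet at $0$ as $p$. The chain rule gives
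$$T(w)^{(L)}(x)=\sum_{i=1}^{\ell}a_i\,w^{(L)}(y_i)+b,\qquad y_i\in[0,\delta].$$
Here the $a_i$ and $b$ are fixed polynomials in the derivatives of $F^{\pm1}$, the derivatives of $w$ of order less than $L$, and $1/w'$, evaluated at the intermediate points of the composition. Therefore, as $\delta\to0$ with $B$ fixed, they converge uniformly in $w$ and $x$ to limits which do not depend on $B$. If the $i$-th factor of $T$ is $v_s^{\pm1}$, then the limit of $a_i$ is $\pm m^s(m^{-s})^L$, whose absolute value is at most $m^{1-L}$.

\medskip

Let $b_0$ be the limit of $b$, and put $B=2(|b_0|+1)$. For small $\delta$ we obtain
$$|T(w)^{(L)}|\leq B/2+|b_0|+1=B,$$
so that $T(\mathcal{C})\subseteq\mathcal{C}$. The closure of $\mathcal{C}$ in $C^{L-1}[0,\delta]$ is convex, and it is compact by the Arzel\`a-Ascoli theorem. The map $T$ is defined and $C^{L-1}$-continuous on this closure, and so maps it into itself. By Schauder's theorem, $T$ has a fixed point $v_*$ there. Since $L-1\geq r$, the germ of $v_*$ is as required. $\square$

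\begin{lem}\label{lem:flexible} Let $u,v\in G^r$, and let $F=u^q$ for some $q\geq1$. Suppose that $F'(0)=m$, that $v'(0)=1$, and that $R(F,v)=\id$ near $0$. Then $(u,v)$ is flexible at $0$.
\end{lem}

{\bf Proof.} We keep $u$ fixed and regard $T$ as a continuous map $G^r\to G^r$. Choose $\eta$ and $\delta$ as in $(\ast)$, with $\delta$ so small that $|v'-1|<\eta$ and $T(v)=v$ on $[0,\delta]$. By $(\ast)$, all the iterates $T(v),T(T(v)),\dots$ agree with $v$ on $[0,\delta]$.

\medskip

Let $\beta_n\to\id$ be supported in $[a,\delta/2]$, where $a>0$. Define
$$w_{n,0}=v,\qquad w_{n,i+1}=T(w_{n,i})\beta_n.$$
For each fixed $i$, the maps $w_{n,i}$ converge in $G^r$ to the $i$-th iterate above, so they converge to $v$ in $C^r[0,\delta]$. Fix $N$ with $(4/3)^Na\geq\delta$. Let $n$ be so large that $\beta_n(x)\leq9x/8$ for all $x$, and that $|w_{n,i}'-1|<\eta$ on $[0,\delta]$ for all $i\leq N$.

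\medskip

We have $w_{n,1}=w_{n,0}$ on $[0,a]$. Suppose that $w_{n,i+1}=w_{n,i}$ on $[0,t]$, with $i<N$. By $(\ast)$, $T(w_{n,i+1})=T(w_{n,i})$ on $[0,\min(3t/2,\delta)]$, and hence $w_{n,i+2}=w_{n,i+1}$ on $[0,\min(4t/3,\delta)]$. After $N$ steps we find that
$$w_{n,N}=T(w_{n,N})\beta_n\quad\text{on }[0,\delta].$$

Let $\chi$ be a smooth function supported in $[0,\delta)$ and equal to $1$ on $[0,\delta/2]$, and put $\tilde v_n=v+\chi\cdot(w_{n,N}-v)$. Then $\tilde v_n\to v$ in the $C^r$ norm, so $\tilde v_n\in G^r$ for large $n$. By $(\ast)$ again, $\tilde v_n=T(\tilde v_n)\beta_n$ on $[0,\delta/2]$. This says that $R(u^q,\tilde v_n)=\beta_n$ on $[0,\delta/2]$. $\square$

\begin{prop}\label{prop:dense} For $2\leq r<\infty$, the flexible pairs are dense in $(G^r)^2$.
\end{prop}

{\bf Proof.} It suffices to approximate a smooth pair $(f,g)$ for which the four coordinates of $\Delta(f)$ and $\Delta(g)$ are non-zero rational multiples of $\log2$.

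\medskip

Apply the Euclidean algorithm to $\log f'(0)$ and $\log g'(0)$. It gives a composition $\theta$ of Nielsen moves such that the pair $(u,v)=\theta(f,g)$ satisfies $v'(0)=1$ and $u'(0)=2^{a/q}$ for some positive integers $a,q$. Both $\theta$ and $\theta^{-1}$ are given by words. So they act on pairs of germs and on pairs of jets, and they act on $(G^r)^2$ by homeomorphisms which preserve flexibility at $0$.

\medskip

Lemma \ref{lem:relation}, with $F=u^q$ and $m=2^a$, provides a germ $v_*$. The pair of $C^r$ germs $(f_*,g_*)=\theta^{-1}(u,v_*)$ has the same $r$-jets at $0$ as $(f,g)$. Let $\chi$ be a smooth function on $[0,\infty)$, equal to $1$ near $0$ and vanishing on $[1,\infty)$. Put
$$f_\epsilon(x)=f(x)+\chi(x/\epsilon)(f_*(x)-f(x)),$$
and define $g_\epsilon$ likewise. Since $(f_*-f)^{(i)}(x)=o(x^{r-i})$ for $0\leq i\leq r$, and similarly for $g$, we have $(f_\epsilon,g_\epsilon)\to(f,g)$ in $(G^r)^2$ as $\epsilon\to0$. By Lemma \ref{lem:flexible}, every pair whose germs at $0$ are $(f_*,g_*)$ is flexible at $0$. We now carry out the same construction at $1$, with its own $\theta$ and $m$. This does not change the germs at $0$, so the resulting pair is flexible. $\square$

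\bigskip

We close this section with a standard lemma on flows, which takes the place of the perfectness theorems used in \cite{AC} and \cite{A}.

\begin{lem}\label{lem:flows} Let $M$ be a compact smooth manifold, let $H$ be a closed subgroup of $\Diff_0^k(M)$, and let $\mathcal{L}$ be the set of all $X\in\X(M)$ such that $e^{tX}\in H$ for all $t\in\mathbb{R}$.
\begin{enumerate}
\item $\mathcal{L}$ is a vector space, invariant under the smooth elements of $H$.
\item $H$ contains the time-one map of every smooth time-dependent field $(X_t)_{0\leq t\leq1}$ with all $X_t\in\mathcal{L}$.
\item Let $O$ be the domain of a chart in which $\partial_1$ is tangent to $O\cap\partial M$. If $[e^X,e^Y]\in H$ for all $X,Y\in\X_c(O)$, then $\X_c(O)\subseteq\mathcal{L}$.
\end{enumerate}
\end{lem}

{\bf Proof.} We use the classical product formulas. As $n\to\infty$,
$$(e^{X/n}e^{Y/n})^n\to e^{X+Y},\qquad [e^{X/n},e^{Y/n}]^{n^2}\to e^{-[X,Y]},$$
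and $e^{X_{(n-1)/n}/n}\cdots e^{X_{1/n}/n}e^{X_0/n}$ tends to the time-one map of $(X_t)$. All three limits hold in the $C^\infty$ topology; they express the convergence of Euler's method for the induced equations on jets. (See for instance \cite{D}. If $M$ has boundary, first extend the fields to a closed manifold containing $M$.)

\medskip

These formulas give (1) and (2). Under the hypothesis of (3), they also show that $\mathcal{L}$ contains the Lie bracket of any two fields in $\X_c(O)$. Let $X\in\X_c(O)$ have first component $X_1$, and put $V=X-\frac12X_1\partial_1$. Then
$$[\partial_1,x_1V]-[x_1\partial_1,V]=V+V(x_1)\partial_1=X.$$
In this identity we may multiply the fields $\partial_1$ and $x_1\partial_1$ by a function with compact support in $O$ which equals $1$ near the support of $X$. Hence $X\in\mathcal{L}$. $\square$

\section{Dense Subgroups on Other Manifolds}

In this section we prove Theorem \ref{thm:manifold}. The first generator is a small step of a gradient flow. The second pushes the zeros of this flow into the basins of its sinks, and is the identity on most of $M$. As in Section 2, we store roots of diffeomorphisms in a region where it is the identity, and we recover them by taking powers and commutators.

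\bigskip

{\bf Proof of Theorem \ref{thm:manifold}.} The group $\Diff_0^k(M)$ is not abelian, so its rank is at least $2$. The inclusion of $\Diff_0^\infty(M)$ in $\Diff_0^k(M)$ is continuous and has dense image, so it suffices to treat $k=\infty$. Let $\mathcal{U}$ be an open neighborhood of the identity in $\Diff_0^\infty(M)$, and let $d=\dim M$.

\medskip

{\em Step 1: two vector fields.} Choose a Morse function $\mu$ on $M$. If $\partial M\neq\emptyset$, we require that $\mu(y,s)=\mu_0(y)+s^2$ in a collar of the boundary, where $\mu_0$ is a Morse function on $\partial M$. Let $Z$ be the finite set of critical points of $\mu$, and let $P\subseteq Z$ be the set of local minima. Choose a metric which is a product on the collar and is Euclidean in Morse charts around the points of $P$. Then $V=-\frac12\nabla\mu$ is tangent to $\partial M$, and its flow $\phi^t$ has the following properties.

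\medskip

(b-i) Every non-constant orbit converges, in forward and in backward time, to two distinct points of $Z$.

\medskip

(b-ii) The points of $P$ are the centers of disjoint charts in which $V=-\sum x_i\partial_i$. After rescaling, each chart contains the ball $\{|x|\leq6\}$.

\medskip

(b-iii) The open set $W$ of points whose forward orbit converges to a point of $P$ is dense in $M$, and $W\cap\partial M$ is dense in $\partial M$.

\medskip

Property (b-iii) holds because the stable manifolds of the other critical points have positive codimension, both in $M$ and in $\partial M$. Here and below, a ball centered at a boundary point means a half-ball in $\{x_d\geq0\}$. Since $M$ is not an interval, $d\geq2$ whenever $\partial M\neq\emptyset$, and so $\partial_1$ is tangent to the boundary.

\medskip

For $p\in P$, let $D_p$ be the ball $\{|x|\leq3\}$ in the chart at $p$. For $z\in Z\setminus P$, choose small disjoint closed coordinate balls $D_z$ centered at $z$, disjoint from the balls of (b-ii). Put $D=\bigcup_{z\in Z}D_z$. Choose $Y_0\in\X(M)$, supported in the interior of $D$, so that with $\psi=e^{Y_0}$ we have:

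\medskip

(c-i) $Y_0=(1+x_1)\partial_1$ on $\{|x|\leq2\}$ in the chart at each $p\in P$;

\medskip

(c-ii) $\psi(Z)\subseteq W\setminus P$.

\medskip

At $p\in P$ the second condition follows from the first, since $\psi(p)=(e-1,0,\dots,0)$. At the other points of $Z$ it is achieved by cutting off a constant field, which can be chosen by (b-iii).

\medskip

Let $Q=\phi^{-1}\psi(P)$. This set consists of the point $(e^2-e,0,\dots,0)$ in each chart of (b-ii). Let $B$ be the union of the closed unit balls around the points of $Q$. Since $4<e^2-e<5$, the sets $B$ and $D$ are disjoint. Put $S=D\cup B$. By (c-ii), we may fix a compact neighborhood $E\subseteq D$ of $Z$ with $\psi(E)\subseteq W\setminus P$.

\medskip

{\em Step 2: a word with small support.} Each component of $S$ contains at most one point of $Z$. So by (b-i), the closed set $S$ contains no non-constant orbit, and $\bigcap_{t\in\mathbb{Q}}\phi^t(S)=Z$. By compactness there are distinct rationals $t_1,\dots,t_l$, with $l\geq2$, such that $\bigcap_i\phi^{t_i}(S)$ lies in the interior of $E$. For a diffeomorphism $h$, put
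$$h_i=\phi^{t_i}h\phi^{-t_i},\qquad c(h)=[\dots[[h_1,h_2],h_3],\dots,h_l].$$

We claim that if $h$ is supported in $S$ and is sufficiently $C^0$-close to the identity, then $c(h)$ is supported in $E$. Indeed, there is $\rho>0$ such that every $x\notin E$ is at distance greater than $\rho$ from $\phi^{t_i}(S)$ for some $i$. If $h$ is close enough to the identity, then all intermediate points in the computation of $c(h)(x)$ lie within $\rho$ of $x$, and so the letters $h_i^{\pm1}$ may be deleted. The remaining word is trivial, and hence $c(h)(x)=x$.

\medskip

Let $n$ be a large common multiple of the denominators of the $t_i$, and set
$$f=\phi^{1/n},\qquad g=e^{Y_0/n}.$$
Then $c(h)\in\langle f,h\rangle$ for every $h$. Near $p\in P$, the field $\phi^{t_i}_*Y_0$ equals $(e^{-t_i}+x_1)\partial_1$. So for large $n$, on a neighborhood of $p$ independent of $n$, the map $\phi^{t_i}g\phi^{-t_i}$ dilates the coordinate $x_1$ by the factor $e^{1/n}$ about the center $-e^{-t_i}$, and leaves the other coordinates unchanged. The commutator of two such dilations with different centers is a non-trivial translation. So is the commutator of a non-trivial translation in $x_1$ with such a dilation. Thus near $p$ the map $c(g)$ is a non-trivial translation, whose length tends to $0$ as $n\to\infty$.

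\medskip

We now fix $n$ so large that $f,g\in\mathcal{U}$, that the claim above applies to all $h$ near $g$ which are supported in $S$, and that the sets $P$, $c(g)(P)$ and $c(g)^{-1}(P)$ are pairwise disjoint. Let $O\subseteq E$ be a union of open balls around the points of $P$, so small that $\overline{O}$, $c(g)(\overline{O})$ and $c(g)^{-1}(\overline{O})$ are pairwise disjoint.

\medskip

{\em Step 3: perturbing the second generator.} Let $\mathcal{B}_0$ be the group of elements of $\Diff_0^\infty(M)$ which are supported in $B$ and are the identity on some neighborhood of $Q$. Its closure $\mathcal{B}$ is a Polish group. For $\beta\in\mathcal{B}$, write
$$g_\beta=g\beta,\qquad c_\beta=c(g_\beta),\qquad\Gamma_\beta=\langle f,g_\beta\rangle.$$
Note that $g_\beta$ preserves $D$ and agrees with $g$ there, so that $g_\beta^n=\psi$ on $D$. Let $\mathcal{N}$ be an open neighborhood of the identity in $\mathcal{B}$ such that for all $\beta\in\mathcal{N}$:

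\medskip

(d-i) $g_\beta\in\mathcal{U}$, and $c_\beta$ is supported in $E$;

\medskip

(d-ii) the sets $O$, $c_\beta(O)$ and $c_\beta^{-1}(O)$ are pairwise disjoint.

\medskip

We claim that for each $X\in\X_c(O)$, there is a dense set of $\beta\in\mathcal{N}$ for which both $[e^X,c_\beta]$ and $[e^X,c_\beta^{-1}]$ belong to $\Gamma_\beta$.

\medskip

It suffices to approximate a given $\alpha\in\mathcal{N}\cap\mathcal{B}_0$. The map $g_\alpha$ is the identity on a neighborhood $Q'\subseteq B$ of $Q$. The set $\psi(E)$ is a compact subset of $W\setminus P$. Hence, for a sufficiently large integer $N$, we have $\phi^N\psi(E)\subseteq D$, and the diffeomorphism
$$\gamma=\phi^{-1}\psi\phi^N\psi$$
maps $E$ into $Q'\setminus Q$. Put $\beta=\alpha\gamma e^{X/j}\gamma^{-1}$, where $j$ is a positive integer. Then $\beta\in\mathcal{B}_0$ and $\beta\to\alpha$ as $j\to\infty$; take $j$ large enough that $\beta\in\mathcal{N}$. The map $g_\beta$ preserves $\gamma(E)$ and agrees there with $\gamma e^{X/j}\gamma^{-1}$. Moreover, the element $\tilde\gamma=f^{-n}g_\beta^nf^{nN}g_\beta^n$ of $\Gamma_\beta$ agrees with $\gamma$ on $E$. Therefore
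$$A=\tilde\gamma^{-1}g_\beta^j\tilde\gamma\in\Gamma_\beta$$
agrees with $e^X$ on $E$. So $A=e^XA'$, where $A'$ is the identity on $E$. By (d-i), $A'$ commutes with $c_\beta$, and so $[e^X,c_\beta^{\pm1}]=[A,c_\beta^{\pm1}]\in\Gamma_\beta$. This proves the claim.

\medskip

Fix a compatible metric on $\Diff_0^\infty(M)$. For each $X\in\X_c(O)$ and $\epsilon>0$, consider the set of $\beta\in\mathcal{N}$ such that both commutators $[e^X,c_\beta^{\pm1}]$ are at distance less than $\epsilon$ from $\Gamma_\beta$. This set is open, and it is dense by the claim. Let $X$ run over a countable dense subset of $\X_c(O)$ and $\epsilon$ over the positive rationals. By Baire's theorem and continuity in $X$, there is $\beta\in\mathcal{N}$ such that $H=\overline{\Gamma_\beta}$ contains $[e^X,c_\beta^{\pm1}]$ for all $X\in\X_c(O)$. We fix this $\beta$ and write $c=c_\beta$.

\medskip

{\em Step 4: density.} We use the double commutator argument familiar from proofs of simplicity (see \cite{E}). For $X,Y\in\X_c(O)$ we have
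$$[e^X,c]=e^X\cdot ce^{-X}c^{-1},\qquad[e^Y,c^{-1}]=e^Y\cdot c^{-1}e^{-Y}c.$$
The second factors are supported in $c(O)$ and in $c^{-1}(O)$ respectively. So by (d-ii), the commutator of these two elements of $H$ equals $[e^X,e^Y]$. Applying Lemma \ref{lem:flows}(3) to each component of $O$, we get $\X_c(O)\subseteq\mathcal{L}$.

\medskip

The union of the translates of $O$ under $\Gamma_\beta$ is an open invariant set. It contains $W$, because it is invariant under $f$. It then contains $Z$, because $g_\beta^n(Z)=\psi(Z)\subseteq W$. Since every forward orbit of $f$ converges to a point of $Z$, this union is all of $M$. By a partition of unity and Lemma \ref{lem:flows}(1), we obtain $\mathcal{L}=\X(M)$. Every element of $\Diff_0^\infty(M)$ is the time-one map of a smooth time-dependent field in $\X(M)$, so $H=\Diff_0^\infty(M)$ by Lemma \ref{lem:flows}(2). Thus $f,g_\beta\in\mathcal{U}$ generate a dense subgroup. $\square$

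\bigskip

Finally, let $\Diff_0^k(M,\partial M)$ be the identity component of the group of $C^k$-diffeomorphisms which fix $\partial M$ pointwise. This group carries an analogue of $\Delta$, whose image has infinite dimension as soon as $\dim M\geq2$.

\begin{prop}\label{prop:boundary} Let $M$ be a compact smooth manifold with $\partial M\neq\emptyset$ and $\dim M\geq2$, and let $1\leq k\leq\infty$. Then $\Diff_0^k(M,\partial M)$ has no finitely generated dense subgroup.
\end{prop}

{\bf Proof.} For $h$ in this group and $y\in\partial M$, the derivative of $h$ acts on the line $T_yM/T_y\partial M$ by a positive scalar $\nu_h(y)$. The map $h\mapsto\log\nu_h$ is a continuous homomorphism to the Banach space $C(\partial M)$. Its image contains every smooth function $a$, as we see from the time-one map of a field equal to $a(y)s\partial_s$ in a collar. So the image spans a subspace of infinite dimension. On the other hand, a finitely generated subgroup is mapped into a finite-dimensional subspace. Such a subspace is closed, so the closure of the subgroup is mapped into it as well. $\square$

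\end{document}
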